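\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{palatino}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prob}{Problem}

\renewenvironment{proof}[1][]{\begin{trivlist}
\item[\hspace{\labelsep}{\bf\noindent Proof#1.\/}] }{\qed\end{trivlist}}

\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}

\title{Large monochromatic components in edge colourings of dense graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\setlength{\parindent}{0in}
\setlength{\parskip}{.08in}
\noindent
Gy\'arf\'as and S\'ark\"ozy asked which minimum degree forces a monochromatic component of order $n/(r-1)$ in every $r$-edge-colouring of a graph on $n$ vertices. We show that $(1-1/(r+1)^2)n$ suffices, improving the bound $(1-1/(6(r-1)^3))n$ of F\"uredi and Luo. For graphs with $o(n^2)$ non-edges and $r\ge4$ we find the threshold: it is $(1-(r-2)/(r-1)^2+o(1))n$ whenever an affine plane of order $r-1$ exists.

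For general graphs we also improve the known constructions by a constant factor, and we show that our bound is asymptotically sharp in $r$ if certain elliptic semiplanes exist for infinitely many $r$.
\end{abstract}

\section{Introduction}
However the edges of $K_n$ are coloured with $r$ colours, some colour has a connected component on at least $n/(r-1)$ vertices. This theorem is due to Gy\'arf\'as \cite{gyarfas}. Equality is attained by blowing up an affine plane of order $r-1$ and colouring each edge by its direction. If there is no such plane, F\"uredi \cite{furedi} showed that the bound can be raised to $(r-1)n/(r^2-2r)$.

With two colours, Gy\'arf\'as's theorem fails as soon as one edge of $K_n$ is removed. With three or more colours, Gy\'arf\'as and S\'ark\"ozy \cite{GS} found that it survives the removal of linearly many edges at every vertex. For $r\ge 3$, let $\eps_r$ be the supremum of the numbers $\eps$ with the following property: every $r$-colouring of a graph with $n$ vertices and minimum degree at least $(1-\eps)n$ has a monochromatic component on at least $n/(r-1)$ vertices. They raised the following problem.
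\begin{prob}\label{prob_main}
How large is $\eps_r$?
\end{prob}
Gy\'arf\'as and S\'ark\"ozy proved that $\eps_r\ge 1/(1000(r-1)^9)$ and conjectured that $\eps_r\ge (r-1)/r^2$. DeBiasio, Krueger and S\'ark\"ozy \cite{DKS} improved the lower bound to $1/(3072(r-1)^5)$. The best published bound for general $r$ is $\eps_r\ge 1/(6(r-1)^3)$, by F\"uredi and Luo \cite{FL}.
The conjecture itself is false. Guggiari and Scott \cite{guggiari_scott} and, independently, Rahimi \cite{rahimi} showed that $\eps_3=1/6$. DeBiasio and Krueger \cite{DK} showed that $\eps_r\le (r-2)/(r^2-r)$ if there is an affine plane of order $r$ (see also \cite{guggiari_scott}).

Our main result treats the largest and the average number of non-neighbours separately.
\begin{thm}\label{thm_main}
Let $r\ge 4$ and let $G$ be a graph on $n$ vertices whose complement has maximum degree at most $\beta n$ and average degree at most $\gamma n$. If
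\[
\beta+r\gamma\le \frac{r-2}{(r-1)^2},
\]
then every $r$-colouring of $G$ has a monochromatic component on at least $n/(r-1)$ vertices.
\end{thm}
Taking $\beta=\gamma$ improves the bound of F\"uredi and Luo by a factor of order $r$.
\begin{cor}\label{cor_degree}
For $r\ge 4$ we have $\displaystyle \eps_r\ge \frac{r-2}{(r+1)(r-1)^2}> \frac{1}{(r+1)^2}$.
\end{cor}
Letting $\gamma$ tend to zero instead gives the following. Since $(r-2)/(r-1)^2>(r-1)/r^2$, it shows that the conjecture of Gy\'arf\'as and S\'ark\"ozy is true for graphs with few non-edges.
\begin{cor}\label{cor_almost_complete}
For $r\ge 4$ and $\beta<(r-2)/(r-1)^2$ there is $\gamma>0$ such that the following holds. If $G$ has $n$ vertices, at most $\gamma n^2/2$ non-edges and minimum degree at least $(1-\beta)n$, then every $r$-colouring of $G$ has a monochromatic component on at least $n/(r-1)$ vertices.
\end{cor}

Our second result concerns the sharpness of these bounds. An \emph{elliptic semiplane} with parameters $(r,m)$ is a finite system of points and lines with $r$ points on each line and $r$ lines through each point, which satisfies the following condition and its dual. The points are divided into classes of size $m$, and two distinct points lie on no common line if they are in the same class, and on exactly one otherwise.
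\begin{thm}\label{thm_examples}
Let $r\ge 4$.
\begin{enumerate}
\item[(i)] If there is an affine plane of order $r-1$, then for infinitely many $n$ there is an $r$-coloured graph with $n$ vertices, fewer than $n$ non-edges and minimum degree at least $(1-\frac{r-2}{(r-1)^2})n-1$, whose monochromatic components all have fewer than $n/(r-1)$ vertices.
\item[(ii)] If $r-1\ge 7$ is a prime power, then $\eps_r\le \frac{3}{4(r-1)}$.
\item[(iii)] If there is an elliptic semiplane with parameters $(r,m)$, where $2\le m<r$, then $\eps_r\le \frac{m-1}{(r-1)(r-m)}$.
\end{enumerate}
\end{thm}
By (i), the constant in corollary \ref{cor_almost_complete} is best possible whenever Gy\'arf\'as's theorem is. For the other values of $r$ no degree condition is needed, as we explain in section \ref{sec_conclusion}. So the problem is settled for graphs with $o(n^2)$ non-edges. The bound in (ii) is smaller than $(r-2)/(r^2-r)$ for $r\ge 9$, and shows that the conjecture of Gy\'arf\'as and S\'ark\"ozy fails even in its leading term.

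We do not determine the order of magnitude of $\eps_r$ for general graphs, and (iii) points to the obstacle. An elliptic semiplane with $m=2$ is the same thing as an $r$-regular bipartite graph with no $4$-cycle and $r^2-r+2$ vertices in each part. Such graphs were studied by Biggs and Ito \cite{biggs_ito}. We know of none with $r\ge 5$, and there may be none, but to our knowledge they have not been excluded for all large $r$. For every $r$ for which one exists, our results give
\[
\frac{1}{(r+1)^2}<\eps_r\le\frac{1}{(r-1)(r-2)}.
\]
Hence improving corollary \ref{cor_degree} by any constant factor for large $r$ would prove that there are only finitely many of these graphs.

The idea behind theorem \ref{thm_main} comes from Letzter's work on triple stars \cite{letzter}. She fixes a large monochromatic set, notes that few edges leaving it have its colour, and applies to these edges the double star lemma of Mubayi \cite{mubayi} and Liu, Morris and Prince \cite{LMP}. Her version of the lemma for local colourings gains from every colour that the vertices on one side fail to see. We arrange for them to miss two colours rather than one. Following \cite{GS,DKS,FL}, we first find a vertex whose component in some colour is tiny. Its other components $L_1,\dots,L_{r-1}$ then nearly partition the vertex set. If the partition is exact, no edge between $L_i$ and $L_j$ has colour $i$ or $j$, and her lemma gains a factor of about $1+r^{-2}$, which pays for the missing edges. To allow for overlaps we use a vector-valued form of the lemma.

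Section \ref{sec_lower} contains the proof of theorem \ref{thm_main} and section \ref{sec_examples} contains the constructions for theorem \ref{thm_examples}. Some remarks and questions are collected in section \ref{sec_conclusion}.

\section{Large components in dense graphs}\label{sec_lower}

\begin{proof}[ of theorem \ref{thm_main}]
Put $t=r-1\ge 3$ and $V=V(G)$, and call the colours $0,1,\dots,t$. Let $\cC_i$ be the set of components of colour $i$. A vertex with no edge of colour $i$ counts as a component, so each $\cC_i$ is a partition of $V$. For $A\subseteq V$ and a function $f$ on $V$ we write
\[
\mu(A)=\frac{|A|}{n}\qquad\text{and}\qquad \int_A f=\frac1n\sum_{v\in A}f(v).
\]
Suppose for a contradiction that $\mu(C)<1/t$ for every monochromatic component $C$. The hypothesis reads $\beta+(t+1)\gamma\le (t-1)/t^2$. In particular,
\begin{equation}\label{eqn_gamma}
t\gamma\le\frac{t-1}{t(t+1)}\le\frac16\qquad\text{and}\qquad\gamma\le\frac1{18}.
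\end{equation}

The following inequality takes the place of the double star lemma. A \emph{probability vector} is a vector with non-negative coordinates summing to $1$, and $\|\cdot\|$ is the Euclidean norm.

\begin{lemma}\label{lem_vector}
Let $g$ assign a probability vector in $\mathbb{R}^d$ to each vertex, and let $f=g-\int_V g$. For each $i$ and each $C\in\cC_i$, let $c_{i,C}\in\mathbb{R}^d$ be arbitrary. Then
\[
\int_V\|f\|^2\le\gamma+\sum_{i=0}^t\sum_{C\in\cC_i}\mu(C)\int_C\|f-c_{i,C}\|^2.
\]
\end{lemma}

\begin{proof}
For $A\subseteq V$ and $c\in\mathbb{R}^d$, expanding the squares gives
\[
\frac1{2n^2}\sum_{u,v\in A}\|f(u)-f(v)\|^2=\mu(A)\int_A\|f-c\|^2-\Big\|\int_A(f-c)\Big\|^2,
\]
where the sum is over ordered pairs. For $A=V$ and $c=0$ the right-hand side is $\int_V\|f\|^2$. We bound the left-hand side in this case. Two probability vectors are at squared distance at most $2$, so the ordered pairs of distinct non-adjacent vertices, of which there are at most $\gamma n^2$, contribute at most $\gamma$. Every adjacent pair lies in some $C\in\cC_i$. By the identity with $A=C$, the pairs in $C$ contribute at most $\mu(C)\int_C\|f-c_{i,C}\|^2$.
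\end{proof}

We apply lemma \ref{lem_vector} twice. The first application produces a tiny component.

\begin{lemma}\label{lem_tiny}
Some monochromatic component $C$ satisfies $\mu(C)<\gamma$.
\end{lemma}

\begin{proof}
For each colour $i$ put
\[
\psi_i=\sum_{C\in\cC_i}\mu(C)(1-t\mu(C))=1-t\sum_{C\in\cC_i}\mu(C)^2,
\]
so that $0<\psi_i<1$. We may assume that $\psi=\psi_0$ is the smallest of these numbers.

Index the coordinates by $\cC_0$. For $v\in U\in\cC_0$, let $g(v)$ be the unit vector in coordinate $U$. Then $f=g-\int_V g$ satisfies
\[
\|f(v)\|^2=1-2\mu(U)+\sum_{U'\in\cC_0}\mu(U')^2\ge\frac{t-1-\psi}{t}.
\]
Apply lemma \ref{lem_vector}, taking $c_{0,C}$ to be the constant value of $f$ on $C$, and $c_{i,C}=0$ for $i\ge1$. Since $t\int_V\|f\|^2=\sum_{i=1}^t\sum_{C\in\cC_i}\int_C\|f\|^2$, multiplying by $t$ and rearranging gives
\[
t\gamma\ge\sum_{i=1}^t\sum_{C\in\cC_i}(1-t\mu(C))\int_C\|f\|^2
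\ge\frac{t-1-\psi}{t}\sum_{i=1}^t\psi_i\ge(t-1-\psi)\psi.
\]
As $\psi<1$, this and (\ref{eqn_gamma}) imply $\psi\le t\gamma/(t-2)\le 3\gamma\le 1/6$. Using the same inequality again, we obtain
\begin{equation}\label{eqn_psi}
0<\psi\le\frac{t\gamma}{t-7/6}\le\frac{18}{11}\gamma.
\end{equation}

Suppose that $\mu(U)\ge\gamma$ for all $U\in\cC_0$. Let $x_0\le x_1\le\dots\le x_k$ be the numbers $t\mu(U)$ for $U\in\cC_0$, and put $a=t\gamma\le1/6$. The $x_j$ lie in $[a,1)$ and sum to $t$, so $k\ge t$. We claim that
\[
t\psi=\sum_{j=0}^k x_j(1-x_j)\ge 2a(1-a).
\]
Each $x_j\le 1-a$ contributes at least $a(1-a)$ to the sum, so the claim holds if $x_1\le 1-a$. If $x_1>1-a$, then
\[
\sum_{j=1}^k x_j(1-x_j)\ge(1-a)\sum_{j=1}^k(1-x_j)=(1-a)(k-t+x_0)\ge(1-a)x_0.
\]
For $x_0\le 1-a$ this is at least $a(1-a)$, and $x_0$ contributes a further $a(1-a)$. For $x_0>1-a$ it is at least $(1-a)^2\ge 2a(1-a)$. This proves the claim. It follows that $\psi\ge 2\gamma(1-a)\ge\frac53\gamma$, which contradicts (\ref{eqn_psi}).
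\end{proof}

The second application shows that $t$ components of different colours leave many vertices uncovered.

\begin{lemma}\label{lem_uncovered}
Let $L_1,\dots,L_t$ be monochromatic components of distinct colours, and let $D$ be their union. Then
\[
\mu(V\setminus D)\ge\frac{t-1}{t^2}-t\gamma.
\]
\end{lemma}

\begin{proof}
Relabel the colours so that $L_i\in\cC_i$. For $v\in D$ let $I(v)=\{i: v\in L_i\}$, and let $g(v)\in\mathbb{R}^t$ be the probability vector which is uniform on $I(v)$. Let $q$ be the average of $g$ over $D$, and set $g(v)=q$ for $v\notin D$. Then $\int_V g=q$. The function $f=g-q$ vanishes outside $D$, and the coordinates $f_1(v),\dots,f_t(v)$ sum to zero for every $v$. Put
\[
w_i=\int_{L_i}f_i\qquad\text{and}\qquad W=\sum_{i=1}^t w_i.
\]
For $v\in D$ we have
\begin{equation}\label{eqn_pointwise}
|I(v)|\,\langle f(v),g(v)\rangle=\sum_{i\in I(v)}f_i(v)=1-\sum_{i\in I(v)}q_i\ge0.
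\end{equation}
The integral of (\ref{eqn_pointwise}) over $D$ is $W$. Hence
\begin{equation}\label{eqn_W_lower}
W=\mu(D)-\sum_{i=1}^t q_i\mu(L_i)\ge\mu(D)-\frac1t.
\end{equation}
Since $\int_D f=0$ and $|I(v)|\ge1$, it also follows from (\ref{eqn_pointwise}) that
\begin{equation}\label{eqn_variance}
\int_V\|f\|^2=\int_D\langle f,g-q\rangle=\int_D\langle f,g\rangle\le W.
\end{equation}

For $1\le i\le t$ let $\ell_i=\mu(L_i)$ and $u_i=\int_{L_i}f\in\mathbb{R}^t$. The average of $f$ is $u_i/\ell_i$ on $L_i$ and $-u_i/(1-\ell_i)$ on $V\setminus L_i$. Let $c_{i,L_i}$ be the first of these vectors, and let $c_{i,C}$ be the second for all other $C\in\cC_i$. Then
\[
\sum_{C\in\cC_i}\int_C\|f-c_{i,C}\|^2=\int_V\|f\|^2-\frac{\|u_i\|^2}{\ell_i}-\frac{\|u_i\|^2}{1-\ell_i}
=\int_V\|f\|^2-\frac{\|u_i\|^2}{\ell_i(1-\ell_i)}.
\]
Take $c_{0,C}=0$ for $C\in\cC_0$. Lemma \ref{lem_vector} and the bound $\mu(C)<1/t$ give
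\[
t\int_V\|f\|^2\le t\gamma+(t+1)\int_V\|f\|^2-\sum_{i=1}^t\frac{\|u_i\|^2}{\ell_i(1-\ell_i)}.
\]
Therefore, by (\ref{eqn_variance}),
\begin{equation}\label{eqn_gain}
\sum_{i=1}^t\frac{\|u_i\|^2}{\ell_i(1-\ell_i)}\le W+t\gamma.
\end{equation}

The $i$th coordinate of $u_i$ is $w_i$ and the other $t-1$ coordinates sum to $-w_i$. By the Cauchy--Schwarz inequality, $\|u_i\|^2\ge\frac{t}{t-1}w_i^2$ and $\sum_i w_i^2\ge W^2/t$. Also, $\ell_i(1-\ell_i)\le(t-1)/t^2$. So the left-hand side of (\ref{eqn_gain}) is at least $W^2/\kappa$, where $\kappa=(t-1)^2/t^2$. Thus
\[
\frac{W}{\kappa}\,(W-\kappa)\le t\gamma.
\]
This yields $W\le\kappa+t\gamma$, since either $W\le\kappa$ or $W/\kappa>1$. Finally, by (\ref{eqn_W_lower}),
\[
\mu(V\setminus D)\ge1-\frac1t-\kappa-t\gamma=\frac{t-1}{t^2}-t\gamma.
\]
\end{proof}

By lemma \ref{lem_tiny} there is a monochromatic component $L_0$ with $\mu(L_0)<\gamma$. Choose $z\in L_0$, and let $L_1,\dots,L_t$ be the components containing $z$ in the other $t$ colours. A vertex outside their union $D$ either lies in $L_0$ or is a non-neighbour of $z$. Hence
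\[
\mu(V\setminus D)<\gamma+\beta\le\frac{t-1}{t^2}-t\gamma.
\]
This contradicts lemma \ref{lem_uncovered}, so some monochromatic component has at least $n/t$ vertices.
\end{proof}

\section{Dense graphs without large components}\label{sec_examples}

\begin{proof}[ of theorem \ref{thm_examples}]
Again put $t=r-1$. In each construction we replace points of a geometry by disjoint sets of vertices, called \emph{clusters}.

(i) This is a small modification of Gy\'arf\'as's colouring. Fix a point $p$ of an affine plane of order $t$, and let $N\ge t$. Replace $p$ by a cluster of size $N+1$ and every other point by a cluster of size $N$, so that $n=t^2N+1$. Label the directions $0,\dots,t$. Start from the complete graph, and colour each edge between two clusters by the direction of the line joining their points.

Choose distinct vertices $z_0,\dots,z_t$ in the cluster of $p$. For each $i$, delete the $(t-1)N$ edges of colour $i$ from $z_i$ to other clusters. Colour the edges inside clusters so that no edge at $z_i$ has colour $i$; this forbids at most two colours on each edge. Now every monochromatic component has at most $tN<n/t$ vertices. There are $(t^2-1)N<n$ non-edges, and each vertex has at most $(t-1)N<(t-1)n/t^2$ non-neighbours.

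\medskip
(ii) Here we make one line in each direction slightly heavier than the others, and then cut it in two. The lines we use are dual to the points of a singular cubic curve, a classical source of sets with no four points on a line.

\begin{lemma}\label{lem_lines}
For a prime power $t$, the plane $\mathbb{F}_t^2$ contains $t+1$ lines, one in each direction, such that no four are concurrent and each contains at least $(t-3)/2$ points lying on none of the others.
\end{lemma}

\begin{proof}
Let $Q(A,B)$ be an irreducible quadratic form over $\mathbb{F}_t$. It has no zero on the projective line over $\mathbb{F}_t$, and its discriminant is non-zero. For each point $(a:b)$ of the projective line let
\[
\ell_{a:b}=\{(x,y):(ax+by)\,Q(a,b)=a^3\}.
\]
This gives one line in each direction. A point $p=(x,y)$ lies on $\ell_{a:b}$ if and only if $(a:b)$ is a root of the cubic form
\[
F_p(A,B)=(xA+yB)\,Q(A,B)-A^3.
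\]
This form is non-zero because $Q$ does not divide $A^3$. So $p$ lies on at most three of the lines.

Fix $\ell=\ell_{a:b}$ and write its points as $p_\lambda=p_0+\lambda(b,-a)$, where $\lambda\in\mathbb{F}_t$. For some quadratic form $Q_0$ we have
\[
F_{p_\lambda}=(bA-aB)(Q_0+\lambda Q).
\]
If $p_\lambda$ lies on exactly one other line of the family, then $Q_0+\lambda Q$ vanishes at $(a:b)$ or has a repeated root. The first happens for exactly one $\lambda$. The second happens for at most two, since the discriminant of $Q_0+\lambda Q$ is a polynomial of degree two in $\lambda$. Each of the other $t$ lines meets $\ell$ once, so together they cover at most $3+(t-3)/2$ of its $t$ points.
\end{proof}

Call the lines in lemma \ref{lem_lines} \emph{special}. Replace each point lying on exactly $j$ special lines by a cluster of size $4N+j$. Then $n=4Nt^2+t(t+1)$, so $n/t=4Nt+t+1$. For a line $\ell$, let $V_\ell$ be the union of the clusters on $\ell$. Every line meets each of the $t$ special lines of other directions once. Hence $|V_\ell|=4Nt+2t$ if $\ell$ is special, and $|V_\ell|=4Nt+t$ otherwise. Colour the complete graph by directions as in (i), and arbitrarily inside clusters.

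For each special line $\ell$, choose a set $S_\ell$ of $Nt$ vertices from the clusters which lie on $\ell$ and on no other special line. This is possible since $4N(t-3)/2\ge Nt$. Delete all edges between $S_\ell$ and $V_\ell\setminus S_\ell$. Every monochromatic component now has at most $\max\{4Nt+t,\,3Nt+2t\}<n/t$ vertices. A vertex in some $S_\ell$ has $3Nt+2t$ non-neighbours. Any other vertex has at most $3Nt$, as no four special lines are concurrent. Letting $N\to\infty$ gives $\eps_r\le 3/(4t)$.

\medskip
(iii) The semiplane has $r(r-1)+m$ points. Let $B_1,\dots,B_m$ be a class of lines. These lines are pairwise disjoint, so the set $P$ of points outside them has size $t(r-m)$. Call the other lines \emph{ordinary}. An ordinary line meets each $B_j$ once, and so has $r-m$ points in $P$.

Replace each point of $P$ by a cluster of size $N$, and add the $r$ points of $B_2$ as single vertices. Then $n=t(r-m)N+r$. For an ordinary line $\ell$, let $V_\ell$ consist of the vertices of the clusters on $\ell$ and the point $\ell\cap B_2$. Let $G$ be the union of the complete graphs on the sets $V_\ell$. The colours are the $r$ points of $B_1$, and an edge receives the colour $\ell\cap B_1$ for some $\ell$ such that $V_\ell$ contains it. Two ordinary lines through the same point of $B_1$ have no other common point, so their sets $V_\ell$ are disjoint. Hence every monochromatic component has at most $(r-m)N+1<n/t$ vertices.

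The $t$ ordinary lines through a point of $B_2$ contain $t(r-m)$ distinct points of $P$, so they cover $P$. Thus a vertex of $B_2$ is joined to all the clusters and has only $r-1$ non-neighbours. All lines through a point of $P$ are ordinary, so a vertex in a cluster has at most $(m-1)N$ non-neighbours. Letting $N\to\infty$ gives $\eps_r\le\frac{m-1}{t(r-m)}$.
\end{proof}

\section{Concluding Remarks}\label{sec_conclusion}
If there is no affine plane of order $t=r-1$, then corollary \ref{cor_almost_complete} holds with no degree condition, by a standard argument. Suppose that all monochromatic components have fewer than $n/t$ vertices. In each colour, merge components for as long as the resulting parts have fewer than $n/t$ vertices. This leaves at most $2t$ parts in each colour, so the common refinement of the $r$ partitions has at most $(2t)^r$ cells. Discard the cells with at most $\sqrt{\gamma}\,n$ vertices. Any two remaining cells are joined by an edge of $G$, so any two remaining vertices lie in a common part. Giving each pair the colour of such a part, we obtain an $r$-colouring of a complete graph on at least $(1-(2t)^r\sqrt\gamma)n$ vertices in which all monochromatic components have fewer than $n/t$ vertices. For small $\gamma$ this contradicts the theorem of F\"uredi quoted in the introduction.

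The order of magnitude in problem \ref{prob_main} is still unknown. When $r-1$ is a prime power it lies between $r^{-2}$ and $r^{-1}$. A lower bound of order $r^{-1}$ would exclude all large elliptic semiplanes with $2\le m=o(r)$. Sporadic semiplanes do affect the problem: Baker's example \cite{baker} has parameters $(7,3)$ and gives $\eps_7\le 1/12$, whereas \cite{DK} gives $5/42$. Is there a construction showing that $\eps_r=o(1/r)$ along some infinite sequence of values of $r$? The smallest undetermined case is $r=4$, where we now have $2/45\le\eps_4\le1/6$. Is $1/6$ the correct value?

\end{document}
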